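\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Lie and Jordan algebras of graphs]{Lie and Jordan Algebras of Graphs, and Shortest Sums in Quadratic Spaces over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

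\begin{abstract}
The quasi-Clifford algebra of a labeled graph $\Gamma$ is generated by the vertices of $\Gamma$. These square to their labels, anticommute when adjacent, and commute otherwise. Cuypers determined the Lie algebra generated by the vertices of a connected graph, using Hall's classification of cotriangular spaces and their embeddings.

We give a short, self-contained proof of this theorem. It uses no classification result and no normal forms of graphs or quadratic forms, and it treats finite and infinite graphs at once. If the Lie algebra misses a noncentral skew monomial, then we construct from this monomial a multi-graph whose line graph is $\Gamma$. A similar argument proves Cuypers' theorem on the Jordan algebra generated by the vertices, without the theory of polar spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative ring with identity and $R^*$ is its group of units. Associative algebras are $R$-algebras with identity. We fix a nonempty graph $\Gamma$, finite or infinite, with vertex set $\cV$ and a labeling $\lambda:\cV\to R^*$, and write $v\sim w$ for adjacency. The \emph{quasi-Clifford algebra} $\fC=\fC(\Gamma)$, see \cite{quasi,Cuypers}, is the associative algebra presented by the generators $\cV$ and the relations
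\begin{equation}\label{relations}
v^2=\lambda(v)\one,\qquad vw=-wv\ \text{ if } v\sim w,\qquad vw=wv\ \text{ if } v\not\sim w.
\end{equation}
Our aim is a simple proof of the main theorem of Cuypers \cite{Cuypers}, which identifies the Lie algebra generated by $\cV$ and is Theorem \ref{mainlie} below. We also prove its two companions, on the associative algebra and on the Jordan algebra. The three theorems are numbered as in \cite{Cuypers}.

Let $V$ be the $\F_2$-space with basis $\cV$. We view its vectors as finite subsets of $\cV$. Let $f$ be the alternating form on $V$ such that, for vertices $v$ and $w$, we have $f(v,w)=1$ exactly when $v\sim w$. Its radical is $\Rad(f)$. For a bilinear form $g$ on $V$, the \emph{twisted group algebra} $\fC(V,g,\lambda)$ is the free $R$-module with basis $\{e_x\mid x\in V\}$ and product
$$e_xe_y=(-1)^{g(x,y)}\Big(\prod_{v\in x\cap y}(-1)^{g(v,v)}\lambda(v)\Big)\,e_{x+y}.$$

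\begin{theorem}\label{mainclifford}
If $g(v,w)+g(w,v)=f(v,w)$ for all $v,w\in\cV$, then $v\mapsto e_v$ extends to an isomorphism from $\fC(\Gamma)$ onto $\fC(V,g,\lambda)$.
\end{theorem}

The proof, in Section \ref{sect:relations}, is the usual one; compare \cite{AM,Cuypers}. Such a form $g$ always exists: orient the edges, and put $g(v,w)=1$ exactly when there is an edge from $v$ to $w$. We fix one and identify the two algebras.

Now suppose $\frac12\in R$. An associative algebra $\fA$ gives rise to a Lie algebra $\fA^-$ and a Jordan algebra $\fA^+$, with products
$$[a,b]=\tfrac12(ab-ba)\quad\text{and}\quad a\circ b=\tfrac12(ab+ba).$$
Let $Q$ be the quadratic form on $V$ determined by
$$Q(x+y)=Q(x)+Q(y)+f(x,y)\quad\text{and}\quad Q(v)=1\ \text{ for } v\in\cV,$$
and let $\tau_Q$ be the linear map of $\fC$ with $\tau_Q(e_x)=(-1)^{Q(x)}e_x$. We define $Q_0$ and $\tau_{Q_0}$ in the same way, with $Q_0(v)=0$ for $v\in\cV$.

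A \emph{multi-graph} may have parallel edges but has no loops. The vertices of its \emph{line graph} are its edges, and two of them are adjacent when they have exactly one end in common.

\begin{theorem}\label{mainlie}
Let $\frac12\in R$ and let $\Gamma$ be connected. Let $\ov v$, for $v\in\cV$, be elements of an associative algebra $\fA$ such that
$$\begin{array}{rll}
\ov v^2&=\lambda(v)\one_{\fA},&\\
{[\ov v,\ov w]}&=0&\text{if } v\not\sim w,\\
{[\ov v,[\ov v,\ov w]]}&=\lambda(v)\ov w&\text{if } v\sim w,
\end{array}$$
and let $\mathfrak{L}$ be the subalgebra of $\fA^-$ that they generate.
\begin{enumerate}
\item If $\Gamma$ is not the line graph of a multi-graph, then $\mathfrak{L}$ is a quotient of the Lie algebra $\{c\in\fC^-\mid\tau_Q(c)=-c\}$ of skew elements.
\item If $\Gamma$ is the line graph of a multi-graph, then there are disjoint sets $\Omega$ and $\Omega'$ such that $\mathfrak{L}$ is a quotient of the subalgebra $\mathfrak{g}(\Omega,\Omega')$ of the Lie algebra of skew elements.
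\end{enumerate}
\end{theorem}

(The definition of $\mathfrak{g}(\Omega,\Omega')$ is recalled in Section \ref{sect:line}.)

The difficulty is to determine the set $\cH$ obtained from $\cV$ by repeatedly adding two vectors $a,b$ with $f(a,b)=1$. In \cite{Cuypers} this is done by quoting Hall's classification of cotriangular spaces and of their linear representations \cite{Hall,Hallembed}. The recent treatment \cite{CuypersPauli} also rests on Hall's work. For finite graphs one can use instead Janssen's classification of vanishing lattices \cite{Janssen}, or the work of Brown and Humphries \cite{BH}, who transform the graph into a tree and distinguish whether it contains $E_6$. Aguilar, Cichy, Eisert and Bittel \cite{ACEB} classify the Lie algebras generated by Pauli strings by an inductive reduction to four families of trees, which are then treated separately. See \cite{GHZ} for a recent account and further developments.

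In Sections \ref{sect:line} and \ref{sect:char} we determine $\cH$ directly. We use one observation throughout: three pairwise orthogonal elements of $\cH$ with a common neighbor in $\cH$ have their sum in $\cH$. If a vector outside $\Rad(f)$ with $Q=1$ is missing from $\cH$, we write it as a shortest sum of elements of $\cH$. This produces six vectors whose pairwise sums lie in $\cH$ while their total sum does not. Any maximal set with pairwise sums in $\cH$ that contains these six is then the vertex set of a multi-graph with line graph $\Gamma$.

Some of the ingredients are known. Shortest sums of pairwise orthogonal elements of $\cH$ were studied by Seven \cite{Seven}, who analyses them by means of \cite{BH,Janssen}. The use of a maximal set of pairwise non-orthogonal vectors is in the spirit of the classical work on transvection groups and cotriangular spaces \cite{McL,Hall}. That vectors of weight six are missing from $\cH$ in the line graph case is noted in \cite{CuypersPauli}. Our contribution is the argument that derives the whole theorem from these elementary ideas.

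Shortest sums also settle the Jordan case.

\begin{theorem}\label{mainjordan}
Let $\frac12\in R$ and let both $\Gamma$ and its complement be connected. Let $\ov v$, for $v\in\cV$, be elements of an associative algebra $\fA$ such that
$$\begin{array}{rll}
\ov v\circ\ov v&=\lambda(v)\one_{\fA},&\\
\ov v\circ\ov w&=0&\text{if } v\sim w,\\
\ov v\circ(\ov v\circ\ov w)&=\lambda(v)\ov w&\text{if } v\not\sim w.
\end{array}$$
Then the subalgebra of $\fA^+$ that they generate is a quotient of the Jordan algebra $\{c\in\fC^+\mid\tau_{Q_0}(c)=c\}$ of symmetric elements.
\end{theorem}

The proof in \cite{Cuypers} quotes results on subspaces of polar spaces \cite{BC,CGP}. In Section \ref{sect:jordan} we replace these by a projection onto a $4$-dimensional subspace of $V$.

None of the cited results is used in the proofs below.

\section{From relations to sets of vectors}\label{sect:relations}

In this section we translate the theorems into statements about $V$. This translation follows \cite{Cuypers}; for Lemma \ref{hom} compare also \cite{spin}.

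\begin{proof}[Proof of Theorem \ref{mainclifford}]
Both $(e_xe_y)e_z$ and $e_x(e_ye_z)$ are equal to
$$(-1)^{g(x,y)+g(x,z)+g(y,z)}\Big(\prod_v(-1)^{g(v,v)}\lambda(v)\Big)\,e_{x+y+z},$$
where $v$ runs over the vertices lying in at least two of $x,y,z$. So $\fC(V,g,\lambda)$ is associative, with identity $e_0$. We have $e_v^2=\lambda(v)e_0$ for $v\in\cV$, and
\begin{equation}\label{commute}
e_xe_y=(-1)^{f(x,y)}e_ye_x\quad\text{for all } x,y\in V.
\end{equation}
Hence $v\mapsto e_v$ extends to a homomorphism. For each $x\in V$ let $m_x\in\fC(\Gamma)$ be the product of the vertices in $x$, in some order. By \eqref{relations} the $m_x$ span $\fC(\Gamma)$. As $m_x$ is mapped to a unit multiple of $e_x$, the homomorphism is bijective.
\end{proof}

From now on $\frac12\in R$. By \eqref{commute}, the maps $\tau_Q$ and $\tau_{Q_0}$ are anti-automorphisms of $\fC$. The skew elements for $\tau_Q$ are spanned by the $e_x$ with $Q(x)=1$, and the symmetric elements for $\tau_{Q_0}$ by the $e_x$ with $Q_0(x)=0$.

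\begin{lemma}\label{hom}
In the situation of Theorem \ref{mainlie} or Theorem \ref{mainjordan}, the map $v\mapsto\ov v$ extends to a homomorphism $\fC\to\fA$.
\end{lemma}

\begin{proof}
We check \eqref{relations}. Since $\ov v^2=\lambda(v)\one_\fA$, we have
$$[\ov v,[\ov v,\ov w]]=\tfrac12(\lambda(v)\ov w-\ov v\,\ov w\,\ov v)\quad\text{and}\quad
\ov v\circ(\ov v\circ\ov w)=\tfrac12(\lambda(v)\ov w+\ov v\,\ov w\,\ov v).$$
So the third relation reads $\ov v\,\ov w\,\ov v=\epsilon\lambda(v)\ov w$, with $\epsilon=-1$ in Theorem \ref{mainlie} and $\epsilon=1$ in Theorem \ref{mainjordan}. Multiplying on the right by $\lambda(v)^{-1}\ov v$ gives $\ov v\,\ov w=\epsilon\,\ov w\,\ov v$. The remaining relations of \eqref{relations} hold by assumption.
\end{proof}

We extend adjacency from $\cV$ to $V$. Vectors $x,y$ are \emph{adjacent}, or \emph{neighbors}, if $f(x,y)=1$, and we write $x\sim y$. Otherwise they are \emph{orthogonal}, and we write $x\perp y$. Let $\cH$ be the smallest subset of $V$ that contains $\cV$ and is closed under sums of adjacent vectors. Let $\cS$ be the smallest subset that contains $\cV$ and is closed under sums of orthogonal vectors. Note that $0=v+v\in\cS$.

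\begin{lemma}\label{bases}
The subalgebra $\fK$ of $\fC^-$ generated by $\cV$ has basis $\{e_x\mid x\in\cH\}$. The subalgebra $\fJ$ of $\fC^+$ generated by $\cV$ has basis $\{e_x\mid x\in\cS\}$.
\end{lemma}

\begin{proof}
By \eqref{commute}, the bracket $[e_x,e_y]$ is a unit multiple of $e_{x+y}$ if $x\sim y$, and is $0$ if $x\perp y$. So the $e_x$ with $x\in\cH$ lie in $\fK$ and span a subalgebra containing $\cV$. For $e_x\circ e_y$ the two cases are interchanged.
\end{proof}

By Lemma \ref{hom}, the algebras generated by the $\ov v$ are quotients of $\fK$ and $\fJ$. It remains to find $\cH$ and $\cS$.

\section{Lie algebras obtained from line graphs}\label{sect:line}

In this section and the next, $\Gamma$ is connected and has at least two vertices. As $\cH$ spans $V$, each vector can be written as $a_1+\dots+a_k$ with all $a_i\in\cH$. We call this a \emph{shortest sum} if $k$ is minimal.

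\begin{lemma}\label{basic}
The set $\cH$ has the following properties.
\begin{enumerate}
\item $Q$ takes the value $1$ on $\cH$. In particular $0\notin\cH$, and for $a,b\in\cH$ we have $a+b\in\cH$ if and only if $a\sim b$.
\item Any $a,b\in\cH$ have a common neighbor in $\cH$.
\item If $a,b,c\in\cH$ are pairwise orthogonal and have a common neighbor in $\cH$, then $a+b+c\in\cH$.
\item The terms of a shortest sum are pairwise orthogonal. No three of them have their sum in $\cH$, and no three have a common neighbor in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Q(a)=Q(b)=1$, then $Q(a+b)=f(a,b)$.

(ii) If $a\sim b$, then $a+b$ is a common neighbor. So the connected component of $\cH$ containing $\cV$ is closed under sums of adjacent vectors, and $\cH$ is connected. If $a,u,w,b$ were a shortest path in $\cH$ from $a$ to $b$, then $a,u+w,b$ would be a shorter one. Hence $\cH$ has diameter at most $2$. As $|\cH|\geq 2$, this proves (ii).

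(iii) Let $d$ be the common neighbor. In the sequence
$$d,\quad d+a,\quad d+a+b,\quad d+a+b+c,\quad a+b+c$$
each step adds an element of $\cH$ adjacent to the current vector.

(iv) Two or three terms with sum in $\cH$ could be replaced by a single term. Now apply (i) and (iii).
\end{proof}

Suppose $\Gamma$ is the line graph of a multi-graph $\Delta$. We discard the isolated vertices of $\Delta$, so that $\Delta$ is connected, and call its vertex set $\Omega$. Let $\F_2\Omega$ be the space of finite subsets of $\Omega$, and $\partial:V\to\F_2\Omega$ the linear map taking an edge of $\Delta$ to its pair of ends. Then
\begin{equation}\label{dot}
f(x,y)=|\partial x\cap\partial y|\bmod 2
\end{equation}
for all $x,y\in V$, since both sides are bilinear and they agree on $\cV$.

\begin{proposition}\label{linecase}
If $\Gamma$ is the line graph of $\Delta$, then $\cH=\{x\in V : |\partial x|=2\}$.
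\end{proposition}

\begin{proof}
The set on the right contains $\cV$, and by \eqref{dot} it is closed under sums of adjacent vectors. So it contains $\cH$.

Conversely, let $|\partial x|=2$ and let $x=a_1+\dots+a_k$ be a shortest sum. Its terms are pairwise orthogonal, so any two of the pairs $\partial a_i$ are equal or disjoint. Suppose $k>1$. As $|\partial x|=2$, two of the pairs are equal, say $\partial a_1=\partial a_2$, and $k\geq3$. By \eqref{dot}, a common neighbor of $a_2$ and $a_3$ is also a neighbor of $a_1$. This contradicts Lemma \ref{basic}(ii) and (iv). So $k=1$.
\end{proof}

We recall the algebras $\mathfrak{g}(\Omega,\Omega')$ from \cite[Section 9]{Cuypers}. For disjoint sets $\Omega$ and $\Omega'$, let $P$ consist of the finite subsets of $\Omega\cup\Omega'$ that meet $\Omega$ in exactly two elements. The span $V_0$ of $P$ in $\F_2(\Omega\cup\Omega')$ carries the alternating form $(x,y)\mapsto|x\cap y\cap\Omega|\bmod 2$. Suppose $(V,f)$ is identified with this space in such a way that $Q=1$ on $P$. Then $\mathfrak{g}(\Omega,\Omega')$ is the subalgebra of $\fC^-$ generated by the $e_x$ with $x\in P$. (In \cite{Cuypers} certain quotients of $V_0$ are allowed as well. We do not need them.)

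In our situation, let $\Omega'$ be a basis of $\ker\partial$, regarded as disjoint from $\Omega$, and let $\rho$ be a linear projection of $V$ onto $\ker\partial=\F_2\Omega'$. Since $\Delta$ is connected, the image of $\partial$ consists of all finite subsets of $\Omega$ of even size. So $x\mapsto\partial x+\rho(x)$ is an isomorphism from $V$ to $V_0$. It preserves the alternating forms by \eqref{dot}, and it maps $\cH$ onto $P$ by Proposition \ref{linecase}. Hence
\begin{equation}\label{Kline}
\fK=\mathfrak{g}(\Omega,\Omega').
\end{equation}

\begin{example}
Let $\Delta$ be a path with at least seven vertices, and let $x$ be the sum of three disjoint edges, so that $|\partial x|=6$. Then $Q(x)=1$ and $x\notin\Rad(f)$, but $x\notin\cH$. In the next section we recover such a set of six vertices from any missing vector.
\end{example}

\section{A characterization of the Lie algebras}\label{sect:char}

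The following proposition is the heart of the proof.

\begin{proposition}\label{dichotomy}
Suppose some $x\in V\setminus\Rad(f)$ with $Q(x)=1$ does not lie in $\cH$. Then $\Gamma$ is the line graph of a multi-graph.
\end{proposition}

\begin{proof}
The items (i)--(iv) below are those of Lemma \ref{basic}. Call a subset of $V$ a \emph{simplex} if the sum of any two distinct elements of it lies in $\cH$.

\smallskip
\emph{Step 1: the vertices of the multi-graph.}
Write $x$ as a shortest sum. Its terms are pairwise orthogonal and $Q(x)=1$, so their number is odd. As $x\notin\cH$, there are at least three. Choose $d\in\cV$ adjacent to $x$. Then $d$ is adjacent to an odd number of the terms, hence by (iv) to exactly one. Let $a$ be this term and let $b,c$ be two others. Then $s=a+b+c$ satisfies
$$s\notin\cH\quad\text{and}\quad d\sim s.$$

By (ii), there are a common neighbor $p\in\cH$ of $a$ and $b$, and a common neighbor $q\in\cH$ of $a$ and $c$. Replacing $q$ by $q+a$ if necessary, we may assume $p\sim q$. By (iv), $p\perp c$ and $q\perp b$. Therefore
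$$a,\quad p,\quad p+b,\quad q,\quad q+c$$
are pairwise adjacent elements of $\cH$. Together with $0$ they form a simplex of six elements, with sum $s$. Extend it to a maximal simplex $\Omega$, using Zorn's lemma if $V$ is infinite.

For a finite subset $A$ of $\Omega$, let $\sigma(A)\in V$ be the sum of its elements. For distinct $\alpha,\beta,\gamma,\delta\in\Omega$ we have $f(\alpha+\beta,\alpha+\gamma)=1$ by (i), and hence $f(\alpha+\beta,\gamma+\delta)=1+1=0$. By bilinearity,
\begin{equation}\label{even}
f(\sigma(A),\sigma(B))=|A\cap B|\bmod 2\quad\text{if $|A|$ and $|B|$ are even.}
\end{equation}
It follows that
\begin{equation}\label{six}
\sigma(A)\notin\cH\quad\text{if } |A|=6.
\end{equation}
Indeed, suppose $\sigma(A)\in\cH$. For $\alpha\in A$ and $\beta\in\Omega\setminus A$ we have $\sigma(A)\sim\alpha+\beta$, so exchanging $\alpha$ for $\beta$ keeps the sum in $\cH$. At most six such exchanges would give $s\in\cH$.

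\smallskip
\emph{Step 2: the edges.}
Each $h\in\cH$ splits $\Omega$ into two \emph{classes}, one of which may be empty, according to the value of $f(h,\cdot)$. Thus $h\sim\alpha+\beta$ if and only if $\alpha$ and $\beta$ lie in different classes.

The classes do not both have three or more elements. Otherwise there are three disjoint pairs, each meeting both classes. Their sums are pairwise orthogonal neighbors of $h$, and (iii) contradicts \eqref{six}.

No class is a single element $\alpha$. Otherwise $h+\alpha+\beta\in\cH$ for every $\beta\in\Omega$, including $\beta=\alpha$. Then $h+\alpha\notin\Omega$ because $0\notin\cH$, and $\Omega\cup\{h+\alpha\}$ is a larger simplex.

So $h$ has a class of size $0$ or $2$. This forces $|\Omega|\geq7$: if $|\Omega|=6$, then $\sigma(\Omega)=s\sim d$, and both classes of $d$ have odd size. Hence the class of $h$ of size $0$ or $2$ is unique. We call it $\partial h$. By \eqref{even}, $\partial(\alpha+\beta)=\{\alpha,\beta\}$ for distinct $\alpha,\beta\in\Omega$.

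We claim that $\partial h$ is never empty. Otherwise, as $\cH$ is connected, there are adjacent $h,h'\in\cH$ with $\partial h=\emptyset$ and $\partial h'=\{\alpha,\beta\}$. Take two further elements $\gamma,\delta\in\Omega$. Then $h$, $\alpha+\gamma$ and $\beta+\delta$ are pairwise orthogonal neighbors of $h'$, so their sum lies in $\cH$ by (iii). By \eqref{even}, the classes of this sum are $\{\alpha,\beta,\gamma,\delta\}$ and its complement. Both have at least three elements, a contradiction. Thus $\partial h$ is a pair for every $h\in\cH$.

\smallskip
\emph{Step 3: adjacency.}
We show for $h,h'\in\cH$ that $h\sim h'$ if and only if $|\partial h\cap\partial h'|=1$.

Let $h\sim h'$. On $\Omega$, the indicator function of $\partial h$ differs from $f(h,\cdot)$ by a constant, and likewise for $h'$ and $h+h'$. So the symmetric difference $\partial h+\partial h'+\partial(h+h')$ is $\emptyset$ or $\Omega$. It has at most six elements, whence
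\begin{equation}\label{additive}
\partial(h+h')=\partial h+\partial h'.
\end{equation}
All three sets are pairs, so $|\partial h\cap\partial h'|=1$.

Conversely, let $\partial h=\{\alpha,\beta\}$ and $\partial h'=\{\alpha,\gamma\}$ with $\beta\neq\gamma$. Then $h'\sim\beta+\gamma$, and by \eqref{additive} the element $h''=h'+\beta+\gamma$ of $\cH$ has $\partial h''=\partial h$. By the implication just proved, $h\perp h''$. Hence $f(h,h')=f(h,\beta+\gamma)=1$.

So $\Gamma$ is the line graph of the multi-graph on $\Omega$ in which each $v\in\cV$ is an edge with ends $\partial v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlie}]
By Lemma \ref{hom}, $\mathfrak{L}$ is a quotient of $\fK$, and $\fK$ consists of skew elements since its generators are skew. If $\Gamma$ has a single vertex $v$, it is the line graph of a single edge, and $\fK=Re_v=\mathfrak{g}(\Omega,\emptyset)$ with $|\Omega|=2$. So assume that $\Gamma$ has at least two vertices.

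If $\Gamma$ is the line graph of a multi-graph, then \eqref{Kline} gives (ii). If it is not, then Proposition \ref{dichotomy} and Lemma \ref{basic}(i) and (ii) give
$$\cH=\{x\in V\setminus\Rad(f)\mid Q(x)=1\}.$$
By Lemma \ref{bases}, the Lie algebra of skew elements is then $\fK\oplus\mathfrak{z}$, where $\mathfrak{z}$ is spanned by the $e_r$ with $r\in\Rad(f)$ and $Q(r)=1$. By \eqref{commute}, $\mathfrak{z}$ is central. So $\fK$, and with it $\mathfrak{L}$, is a quotient of the Lie algebra of skew elements.
\end{proof}

\section{Jordan algebras obtained from graphs}\label{sect:jordan}

We now turn to $\cS$. Here the terms of a shortest sum are pairwise adjacent, and four of them take over the role of $a,b,c$.

\begin{proposition}\label{polar}
If $\Gamma$ and its complement are connected, then $\cS=\{x\in V\mid Q_0(x)=0\}$.
\end{proposition}

\begin{proof}
As $Q_0$ is additive on orthogonal vectors, it vanishes on $\cS$. Suppose $Q_0(x)=0$ but $x\notin\cS$, and write $x$ as a sum of $k\geq2$ elements of $\cS$, with $k$ minimal. The terms are pairwise adjacent, so $Q_0(x)=\binom k2\bmod 2$, and $k\geq4$. Let $a,b,c,d$ be four of the terms. By minimality, $s=a+b+c+d$ is not in $\cS$.

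The Gram matrix of $a,b,c,d$ with respect to $f$ is its own inverse. So these vectors span a $4$-dimensional subspace $E$ with $V=E\oplus E^\perp$. Let $\pi:V\to E$ be the corresponding projection. The five vectors $a,b,c,d,s$ are pairwise adjacent, and they are the nonzero vectors of $E$ on which $Q_0$ vanishes.

\smallskip
\emph{Step 1: $Q_0(\pi(p))=0$ for all $p\in\cS$.}
Otherwise, by symmetry, we may assume that $\pi(p)$ is $c+d$ or $a+c+d$. In the second case $p\perp a$, and we replace $p$ by $p+a$. So $\pi(p)=c+d$, and $p$ is orthogonal to $a,b$ and adjacent to $c,d$. Then $p+a$ lies in $\cS$ and is orthogonal to $c$, so $p+a+c\in\cS$. Likewise $p+b+d\in\cS$. Moreover
$$f(p+a+c,\,p+b+d)=f(p,b+d)+f(a+c,p)+f(a+c,b+d)=1+1+0=0.$$
Hence the sum $s$ of these two vectors lies in $\cS$, a contradiction.

\smallskip
\emph{Step 2: if $p,q\in\cS$ are orthogonal and have nonzero projections, then $\pi(p)=\pi(q)$.}
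Otherwise $\pi(p)$ and $\pi(q)$ are two of $a,b,c,d,s$, so $Q_0(\pi(p+q))=1$. As $p+q\in\cS$, this contradicts Step 1.

\smallskip
\emph{Step 3: every vertex has a nonzero projection.}
Suppose $v\in\cV$ has $\pi(v)=0$. As $\Gamma$ is connected and $\dim V\geq4$, the vertex $v$ has a neighbor $p\in\cS$. We may assume $\pi(p)\neq0$, for otherwise we can replace $p$ by $p+a\in\cS$. Choose $u\in\{a,b\}$ different from $\pi(p)$. Then $u\sim p$ by Step 1. So $v+u\in\cS$ is orthogonal to $p$ and has projection $u$, which contradicts Step 2.

\smallskip
By Steps 2 and 3, nonadjacent vertices have the same projection. As the complement of $\Gamma$ is connected, all vertices have the same projection. This is impossible, since their projections span $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainjordan}]
By Lemma \ref{hom}, the algebra generated by the $\ov v$ is a quotient of $\fJ$. By Lemma \ref{bases} and Proposition \ref{polar}, $\fJ$ is the algebra of symmetric elements for $\tau_{Q_0}$.
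\end{proof}

\begin{example}
The configuration in the proof of Proposition \ref{polar} can occur when the complement of $\Gamma$ is disconnected. For the complete graph on $a,b,c,d$ we have $\cS=\{0,a,b,c,d\}$. So $\fJ$ has rank $5$, and it misses the symmetric element $abcd$.
\end{example}

\end{document}
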